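\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\pta}{\mathsf{P}}
\newcommand{\game}{\mathsf{G}}
\newcommand{\clocks}{\mathcal{X}}
\newcommand{\pq}{\mathbb{P}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\inv}{\mathit{inv}}
\newcommand{\acc}{\mathit{acc}}
\newcommand{\rej}{\mathit{rej}}
\newcommand{\true}{\mathtt{true}}
\newcommand{\TIME}{\mathrm{TIME}^*}
\newcommand{\ALT}{\mathrm{ALT}}
\newcommand{\suc}{\mathit{suc}}
\newcommand{\rank}{\mathit{rank}}
\newcommand{\name}{\mathit{name}}
\newcommand{\rec}{\mathsf{rec}}
\newcommand{\req}{\mathsf{req}}
\newcommand{\cnt}{\mathsf{cnt}}
\newcommand{\hop}{\mathsf{hop}}
\newcommand{\ans}{\mathsf{ans}}
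\newcommand{\Test}{\mathrm{Check}}
\newcommand{\eps}{\varepsilon}

\title{Model Checking Probabilistic Timed Automata with Any Number of Clocks:\\ Tight Unconditional Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For a timed system with $k$ clocks and largest constant $M$, the region construction produces roughly $k!\,M^k$ regions. We determine how much of this cost is unavoidable. Firstly, for every fixed $k$, we show that qualitative reachability problems take time $M^{k-1\pm o(1)}$, up to factors polynomial in the input size, for probabilistic timed automata in which the outcomes of each edge reset the same clocks. The same holds for turn-based timed games. Secondly, when the number of clocks is not fixed, these problems take time $(k!)^{1\pm o(1)}$ already for the constants $0$ and $1$. Hence no algorithm runs in time $\rho^{1-\eps}$, where $\rho$ is the number of regions. These lower bounds hold for deterministic random-access machines and use no complexity assumption. Finally, if the reset clocks may be chosen at random, we show that for $k\geq2$ the exponent rises from $k-1$ to $k$, unless circuit satisfiability can be decided exponentially faster than by exhaustive search.
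\end{abstract}

\section{Introduction}

The automatic verification of real-time systems rests on the region construction of Alur and Dill~\cite{AD94}. It replaces the valuations of $k$ clocks, which are compared with constants up to $M$, by at most
\[
\rho = k!\cdot 2^k\cdot(2M+2)^k
\]
equivalence classes. The construction applies to timed games, which model controller synthesis, and to \emph{probabilistic timed automata}~\cite{KNSS02}, which model randomized protocols with timing constraints. Its size is the main obstacle to verifying such systems, and much work has gone into avoiding it, by means of zones~\cite{KNSS02,KNSW07}, integer-valued clocks~\cite{KNPS06} and abstraction refinement~\cite{KNP09}.

What is known about the limits of this work is expressed in terms of complexity classes. Almost-sure reachability for probabilistic timed automata is EXPTIME-complete~\cite{LS07}. Following a study of timed automata with few clocks~\cite{LMS04}, Jurdzi\'nski, Laroussinie and Sproston~\cite{JLS08} showed that probabilistic reachability is decidable in polynomial time with one clock, and is EXPTIME-complete with two. Reachability games are also EXPTIME-complete from two clocks onwards~\cite{JT07}. These results place two clocks and twenty clocks in the same class. They do not say what a further clock costs, nor whether some algorithm runs in time, say, $\sqrt{\rho}$.

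In this paper we answer both questions, for turn-based timed games and for the qualitative reachability properties of probabilistic timed automata. The answer involves a syntactic distinction. An automaton has \emph{uniform resets} if, in each probabilistic edge, all outcomes which do not reset every clock reset the same clocks. All one-clock automata have uniform resets, as do the two-clock automata in the hardness proof of~\cite{JLS08}.

\begin{table}[t]
\caption{Time complexity of qualitative reachability for probabilistic timed automata (PTA) and of turn-based timed games. The bounds hold for every $\eps>0$, and polynomial factors are omitted. Only the entry marked $\dagger$ is conditional.}
\label{tab}
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
 & Impossible & Sufficient\\
\hline
Timed games, fixed $k\geq2$ & $M^{k-1-\eps}$ & $M^{k-1}$\\
PTA with uniform resets, fixed $k\geq2$ & $M^{k-1-\eps}$ & $M^{k-1+\eps}$\\
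All PTA, fixed $k\geq2$ & $M^{k-1-\eps}$, \ $M^{k-\eps}\,{}^\dagger$ & $M^{k+\eps}$\\
\hline
Games and PTA, $M=1$, arbitrary $k$ & $(k!)^{1-\eps}$ & $(k!)^{1+\eps}$\\
Games and PTA, arbitrary $M$ and $k$ & $\rho^{1-\eps}$ & $\rho^{1+\eps}$\\
\hline
\end{tabular}
\end{center}
\end{table}

Sections~\ref{sec-pta} and~\ref{sec-problems} define the models and the problems. In Section~\ref{sec-upper} we show that, for games and for automata with uniform resets, a factor $M$ can be removed from the region graph. The case $k=1$ gives the polynomial-time reachability algorithm of~\cite{JLS08}. Section~\ref{sec-alt} prepares the lower bounds, and Section~\ref{sec-lower} contains our main results. We prove that no deterministic random-access machine solves the problems for $k$ clocks in time $M^{k-1-\eps}$, even if the automaton is fixed and only its constants vary (Theorem~\ref{thm-main}). Thus every clock after the first costs a factor $M^{1\pm o(1)}$. We also prove that the factor $k!$ is necessary (Theorem~\ref{thm-fact}). Both statements are unconditional, and they apply to symbolic algorithms just as to enumerative ones. In Section~\ref{sec-random} we show that, without uniform resets, any power of $M$ saved over the region graph would give an exponential speed-up for circuit satisfiability. Table~\ref{tab} summarizes the results.

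Unconditional lower bounds with an exponent linear in a parameter $k$ go back to Adachi, Iwata and Kasai~\cite{AIK84}, who obtained the exponent $(k-1)/4$ for a pebble game on Turing machines. For existential pebble games, Berkholz~\cite{Ber13} obtained $(k-2)/12$, against an upper bound of $2k$. A quadratic bound for pushdown reachability on Turing machines has appeared recently~\cite{BM26}. To find an exact exponent we can afford no constant-factor loss, and we must work with the random-access machines on which the upper bounds run. For this we adapt the simulation of random-access memory by cyclic circuits, due to Heath, Kolesnikov and Ostrovsky~\cite{HKO23} and to Heath~\cite{Hea23}. We then pack the resulting computation into clock values with almost no waste. Storing a number as the difference of two periodically reset clocks is a standard device~\cite{HKPV98,HOW12}, and we take the idea of verifying one digit in a destructive subgame from the countdown games of~\cite{JLS08}.

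\section{Probabilistic Timed Automata}\label{sec-pta}

\subsection{Preliminaries}

A finite \emph{Markov decision process} (MDP) has a set of states, an initial state, a set of target states and, for each state, a non-empty set of \emph{choices}, which are probability distributions over states. Its size is the number of states plus the total size of the supports of the choices. In a finite \emph{game} every choice is a single state, and each state belongs to one of two players: Max, who wants to reach a target, or Min. The minimal and maximal probabilities of reaching a target in an MDP are attained, and are the limits as $h\to\infty$ of the optimal probabilities of doing so within $h$ steps~\cite{BK08}. The same is true of the value, $0$ or $1$, of a game. Finite games are solved in linear time by the attractor computation. Logarithms are to base $2$.

\subsection{Syntax}

A \emph{clock constraint} over a finite set $\clocks$ of clocks is a conjunction of comparisons $x\sim c$, with $x\in\clocks$, ${\sim}\in\{<,\leq,=,\geq,>\}$ and $c\in\mathbb{N}$.

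\begin{defi}
A \emph{probabilistic timed automaton} (PTA) $\pta$ consists of a finite set $L$ of locations labelled with atomic propositions, an initial location, a set $\clocks$ of clocks, a clock constraint $\inv(l)$ for each location $l$, and a finite set of \emph{edges} $(l,g,p)$. Here $l\in L$, the \emph{guard} $g$ is a clock constraint, and $p$ is a rational distribution over $2^\clocks\times L$. A pair $(X,l')$ with $p(X,l')>0$ is an \emph{outcome} of the edge, and $X$ is its \emph{reset set}.

The PTA has \emph{uniform resets} if for each edge there is a set $X$ such that every outcome has reset set $X$ or $\clocks$. A (turn-based) \emph{timed game} is a PTA in which each edge has one outcome, each location belongs to Max or to Min, and some locations are targets.
\end{defi}

We write $k$ for the number of clocks, $M\geq1$ for the largest constant, and $|\pta|$ for the size of $\pta$ with numbers written in binary. The \emph{skeleton} of $\pta$ is obtained by erasing the constants from its guards and invariants. As in~\cite{JLS08}, $\pta$ is \emph{structurally non-Zeno} if, on every cycle of edges and outcomes, some clock is reset and is also required by a guard to be at least $1$. Our upper bounds do not need this property, and our unconditional lower bounds hold in its presence.

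\subsection{Semantics and regions}

A state is a pair $(l,v)$, where $v:\clocks\to\mathbb{R}_{\geq0}$ satisfies $\inv(l)$. Initially all clocks are $0$. An edge $(l,g,p)$ is \emph{enabled} at $v$ if $v$ satisfies $g$ and $\inv(l)$, and $v[X:=0]$ satisfies $\inv(l')$ for each outcome $(X,l')$. In state $(l,v)$ an \emph{adversary}, which may depend on the history, selects a delay $t\geq0$ and an edge from $l$ enabled at $v+t$. An outcome $(X,l')$ is drawn, and the next state is $(l',(v+t)[X:=0])$. In a timed game the owner of $l$ makes the selection, and Max wins if a target is visited. We assume that some selection is possible in every state.

Two valuations are in the same \emph{region} if they satisfy the same comparisons with $0,\ldots,M$, and order in the same way the fractional parts of the clocks which do not exceed $M$. There are at most $\rho$ regions~\cite{AD94}. We write $\suc(R)$ for the first other region entered from $R$ as time passes, and put $\suc(R)=R$ if all clocks exceed $M$ in $R$. The \emph{time successors} of $R$ are the regions $\suc^j(R)$ for $j\geq0$.

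The \emph{region MDP} has the states $(l,R)$ such that $R$ satisfies $\inv(l)$. Such a state has one choice for each time successor $R'$ of $R$ and each edge from $l$ enabled in $R'$. The region MDP has the same minimal and maximal probabilities of reaching a set of locations as the PTA, where they are also attained~\cite{KNSS02}. For a timed game the same construction gives a finite game with the same winner.

\section{Reachability Problems and Their Exponents}\label{sec-problems}

A PTA satisfies $\pq_{\bowtie\zeta}(\F a)$ if, under every adversary, the probability $\pi$ of visiting a location labelled $a$ satisfies $\pi\bowtie\zeta$. The three \emph{qualitative reachability problems} ask whether a given PTA satisfies, respectively,
\[
\pq_{>0}(\F a),\qquad \pq_{\geq1}(\F a),\qquad \pq_{<1}(\F a).
\]
These formulae belong to every logic studied in~\cite{JLS08}, so our lower bounds apply to all of those logics. The fourth qualitative formula, $\pq_{\leq0}(\F a)$, only concerns reachability in the underlying timed automaton. It is decidable in polynomial space and we do not consider it.

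\begin{defi}
A \emph{random-access machine} (RAM) is given by a polynomial $w$ and polynomial-time functions $\mathit{init}$, $\mathit{addr}$ and $\mathit{next}$. On a binary input $\sigma$ of length $n$ it has a register and $2^{w(n)}$ memory cells, each holding $w(n)$ bits. Initially the register holds $\mathit{init}(\sigma)$ and the cells hold zero. In a step with register content $q$, the content $y$ of cell $\mathit{addr}(q)$ is read, and the register and this cell receive the two components of $\mathit{next}(q,y)$. The machine halts by setting a flag in the register. From then on the register does not change, and its first bit is the answer.
\end{defi}

Up to a factor polynomial in $n$, this is the usual deterministic word RAM with words of polynomial length and any polynomial-time instruction set. We write $\TIME(T)$ for the class of languages decided by a RAM in $T(n)\cdot n^{O(1)}$ steps.

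\begin{defi}
The \emph{exponent} of a problem on a class of PTA or timed games is the infimum of the numbers $e\geq0$ such that some RAM solves it in time $M^e\cdot|\pta|^{O(1)}$.
\end{defi}

\section{Model Checking Probabilistic Timed Automata with Uniform Resets}\label{sec-upper}

We first reduce the region MDP. Only regions in which some clock is close to a constant of the automaton are needed as states. Each of them can still have about $M$ choices, so the choices must be compressed as well. The monotonicity argument below extends one used for a single clock in~\cite[Section~6]{JLS08}.

\begin{prop}\label{prop-reduced}
Fix $k\geq1$. From a $k$-clock PTA $\pta$ with uniform resets and a proposition $a$, one can construct in time $M^{k-1}\cdot|\pta|^{O(1)}$ a finite MDP with the same minimal and maximal probabilities of reaching $a$. From a $k$-clock timed game one can construct, within the same bound, a finite game with the same winner.
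\end{prop}

\begin{proof}
Let $C$ consist of $0$, $M$ and the constants of $\pta$. Call a region \emph{critical} if it contains a valuation $v$ with $|v(x)-c|<1$ for some clock $x$ and some $c\in C$. As $k$ is fixed, there are $O(|C|\cdot M^{k-1})$ critical regions. They include all regions in which a clock is $0$, and the region in which all clocks exceed $M$.

Let $R$ be critical. Cut the sequence of its time successors into maximal \emph{blocks} of consecutive regions which satisfy the same comparisons with constants in $C$. There are $O(|C|)$ blocks. Where two blocks meet, one of the two adjacent regions satisfies some $x=c$, and the other contains valuations with $x$ arbitrarily close to $c$. Hence the first and last regions of every block are critical. They can be computed in polynomial time from a rational valuation in $R$. An edge is enabled either throughout a block or nowhere in it. The choices of $(l,R)$ therefore fall into polynomially many groups, one for each edge $e$ from $l$ and each block in which $e$ is enabled. There are two cases.

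\smallskip\noindent\emph{Every reset set of $e$ is $\emptyset$ or $\clocks$.}
We keep only the choices for the first and last regions of the block. To justify this, let $V_h$ be the optimal value for horizon $h$ in the region MDP or game. If $R''$ is a time successor of $R'$ and both satisfy $\inv(l')$, then every choice of $(l',R'')$ is a choice of $(l',R')$. Thus, as time passes, $V_h(l',\cdot)$ does not increase if $l'$ maximizes, and does not decrease if $l'$ minimizes. The expectation of $V_h$ after taking $e$ in $R'$ is a constant plus a non-negative combination of terms $V_h(l',R')$. In a PTA all locations optimize in the same direction, and in a game there is at most one term. So this expectation is monotone along the block, and its extrema are at the two ends. By induction on $h$, discarding the other choices changes no $V_h$.

\smallskip\noindent\emph{Every reset set of $e$ is $X$ or $\clocks$, where $\emptyset\neq X\neq\clocks$.}
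The result of taking $e$ in $R'$ depends only on the projection of $R'$ to $\clocks\setminus X$. As $R'$ runs through the block, its projection runs through a sequence $S,\suc(S),\ldots,\suc^{j-1}(S)$ of regions over $\clocks\setminus X$. We represent such sequences by the doubling table used for range queries~\cite{BF00}. The regions over $\clocks\setminus X$ form a tree under $\suc$, with $O(M^{k-1})$ nodes and height $O(M)$. We tabulate their depths and the maps $\suc^{2^i}$, and add auxiliary states $(e,S',i)$ for all these regions $S'$ and all $i$ up to the logarithm of the height. The only choice of $(e,S',0)$ is to perform $e$ from $S'$ (or to loop, if this would violate an invariant, in which case the state is never used). The state $(e,S',i+1)$ chooses between $(e,S',i)$ and $(e,\suc^{2^i}(S'),i)$. With $i=\lfloor\log j\rfloor$, we replace the whole group by two choices, leading to $(e,S,i)$ and to $(e,\suc^{j-2^i}(S),i)$. The auxiliary states are not targets, and in a game they belong to the owner of $l$. They offer exactly the original distributions, after boundedly many steps, so the reachability values do not change.

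\smallskip
In both cases the remaining choices lead only to auxiliary states and to states with critical regions. We construct only these states.
\end{proof}

\begin{thm}\label{thm-upper}
Timed games with $k$ clocks, and the qualitative reachability problems for $k$-clock PTA with uniform resets, have exponent at most $k-1$. For arbitrary PTA and timed games, the problems can be solved in time $\rho^{1+\eps}\cdot|\pta|^{O(1)}$ for every $\eps>0$. In particular, their exponent for $k$ clocks is at most $k$.
\end{thm}

\begin{proof}
We solve the problems on a finite MDP of size $m$ in time $m^{1+o(1)}$. The states with positive minimal probability form the attractor of the targets in the game where Min selects choices and Max selects outcomes. The minimal probability is $1$ if and only if no path avoiding the targets leads out of this attractor. Both conditions are decided in linear time.

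The states with maximal probability $1$ are found by the following standard procedure~\cite{BK08}: as long as some state has no path to a target, delete all choices which have it in their support. The states which still have a path to a target at the end are the required ones. A deterministic algorithm of van den Brand et al.~\cite{BCK24} explicitly maintains the set of vertices reachable from a source, in a directed graph with $m$ edges undergoing deletions, in total time $m^{1+o(1)}$. We apply it to the reversed graph of states and choices, with a new source joined to the targets.

The first statement now follows from Proposition~\ref{prop-reduced}. For the second, split each delay in the region MDP or game into steps from $(l,R)$ to $(l,\suc(R))$, where $\suc(R)\neq R$. This preserves the values and gives size $\rho\cdot|\pta|^{O(1)}$.
\end{proof}

\section{Random-Access Machines and Alternation}\label{sec-alt}

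Hardness proofs for timed games and PTA start from the equality of exponential time and alternating polynomial space~\cite{CKS81}. The classical simulation of $T$ steps stores a time and a tape position. It therefore uses $2\log T$ bits even for a one-tape Turing machine, which would halve our exponents. We need a simulation of a RAM with essentially $\log T$ bits.

Our \emph{alternating machines} have a read-only input tape, a binary \emph{main tape} of prescribed length between end-markers, and a binary \emph{auxiliary tape}. The work tapes initially hold zeros. Each non-halting configuration has two successors, possibly equal. An input is accepted if the existential player can force a visit to an accepting state, so infinite plays are rejecting. For an integer $\kappa\geq1$, let $\ALT(\kappa n)$ be the class of languages accepted with a main tape of $\kappa n$ cells by a machine which visits $O(\log n)$ auxiliary cells.

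\begin{prop}\label{prop-alt}
For every integer $\kappa\geq1$, we have $\TIME(2^{\kappa n})=\ALT(\kappa n)$.
\end{prop}

The inclusion from right to left holds because the configurations form a finite game of size $2^{\kappa n}n^{O(1)}$. For the converse we follow the architecture of~\cite{HKO23,Hea23}: memory is made single-use by means of a tree, and requests travel through a self-routing network. We also need the alternating machine to move through this network while storing the name of just one node, so we give the construction in full.

Fix a RAM which halts in $2^{\kappa n}n^{O(1)}$ steps and an input $\sigma$ of length $n$, and write $w=w(n)$. Let $m=\kappa n+c_0\lceil\log(n+2)\rceil$, where the constant $c_0$ is large enough for $H=2^{m-1}-1$ to be at least $w+1$ times the running time.

\subsection{Reading every record at most once}

\begin{lem}\label{lem-records}
There are strings $r_0,\ldots,r_H$ of polynomial length, called \emph{records}, and pairwise distinct numbers $p_0,\ldots,p_H<2^m$ with the following properties, where $r_p$ denotes a string of zeros for $p>H$.
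\begin{enumerate}[\rm(1)]
\item For each $i$, either $p_i\leq i$ or $p_i>H$.
\item Fixed polynomial-time functions compute $r_0$ from $\sigma$, $p_i$ from $r_i$, and $r_{i+1}$ from $r_i$ and $r_{p_i}$.
\item The first bit of $r_H$ is the answer of the RAM.
\end{enumerate}
\end{lem}

\begin{proof}
View the memory as a binary tree of depth $w$. Each step of the RAM makes a new copy of the path to the cell which it accesses. Write $i=t(w+1)+j$ with $0\leq j\leq w$, and let $A_t$ be the address used in step $t$, counting from $0$. The record $r_i$ consists of the register before step $t$, the number $i$, a \emph{pointer} (an index or $\bot$) and a \emph{payload}. The pointer of $r_0$ is $\bot$. Let $p_i$ be the pointer of $r_i$, or $H+1+i$ if this pointer is $\bot$. We obtain $r_{i+1}$ from $r_i$ and the payload of $r_{p_i}$ as follows.

If $j<w$, that payload is a pair $(q_0,q_1)$ of pointers, taken to be $(\bot,\bot)$ if $p_i>H$. Let $b$ be bit $j+1$ of $A_t$. The new pointer is $q_b$, and the new payload is the pair with $q_b$ replaced by $i+2$.

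If $j=w$, that payload is the content of cell $A_t$, taken to be zero if $p_i>H$. We apply $\mathit{next}$ to obtain the new register and the new cell content. The latter is the new payload, and the new pointer is $t(w+1)+1$.

Thus the payload of $r_{t(w+1)+j+1}$ is the copy, made in step $t$, of the node at depth $j$ on the path to $A_t$. By induction, each copy of an inner node points to the latest copies of its children at the end of the step which made it. A child is copied only in steps which also copy its parent. Hence the pointer of $r_i$ is $t'(w+1)+j+1$, where $t'<t$ is the last step such that $A_{t'}$ and $A_t$ have the same first $j$ bits, and is $\bot$ if there is no such step. This shows that the simulation is correct, and gives (1). It also shows that the $p_i$ are distinct: a pointer other than $\bot$ determines $t'$ and $j$, and then $t$ is the first step after $t'$ whose address has the same first $j$ bits as $A_{t'}$.
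\end{proof}

\subsection{Routing the requests}

An alternating machine which stores $i$ has no room to store $p_i$ too. Instead we change $i$ into $p_i$ one bit at a time, through names which still identify $i$. Regard each $p_i$ as a string of $m$ bits, and let $b_j(i)$ be its bit $j+1$. For $0\leq j\leq m$, let $\rank_j(i)$ be the number of $i'<i$ such that $p_{i'}$ and $p_i$ have the same first $j$ bits. As the $p_i$ are distinct, $\rank_j(i)<2^{m-j}$. Let $\name_j(i)$ consist of the first $j$ bits of $p_i$, followed by $\rank_j(i)$ written with $m-j$ bits. Each map $\name_j$ is injective, $\name_0(i)=i$, and $\name_m(i)=p_i$. For $j<m$ and $0\leq h\leq m$, let $\name_{j,h}(i)$ consist of the first $m-h$ bits of $\name_j(i)$, followed by the last $h$ bits of $\name_{j+1}(i)$.

\begin{lem}\label{lem-names}
For all $j<m$ and $h\leq m$, the map $i\mapsto(b_j(i),\name_{j,h}(i))$ is injective.
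\end{lem}

\begin{proof}
If $h\geq m-j$ then $\name_{j,h}=\name_{j+1}$. Let $h<m-j$, and suppose that $i<i'$ have the same image. Then $p_i$ and $p_{i'}$ have the same first $j+1$ bits, and $\rank_j(i)$ and $\rank_j(i')$ differ only in their last $h$ bits. Therefore
\[
0<\rank_{j+1}(i')-\rank_{j+1}(i)\leq\rank_j(i')-\rank_j(i)<2^h .
\]
But $\rank_{j+1}(i)$ and $\rank_{j+1}(i')$ have the same last $h$ bits, a contradiction.
\end{proof}

For each \emph{label} $\lambda\in\{0,1\}^m$ we introduce \emph{nodes} $\rec[\lambda]$, $\req_j[\lambda]$ for $j\leq m$, and $\cnt_j[\lambda]$ and $\hop_{j,b,h}[\lambda]$ for $j<m$, $b\in\{0,1\}$ and $h\leq m$. For each $\req$ or $\hop$ node $u$ there is also a node $\ans(u)$, with the same label. The \emph{route} of $i\leq H$ visits, for $j=0,\ldots,m-1$ in turn, the nodes
\[
\req_j[\name_j(i)],\quad \hop_{j,b_j(i),0}[\name_{j,0}(i)],\quad\ldots,\quad\hop_{j,b_j(i),m}[\name_{j,m}(i)],
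\]
and ends in $\req_m[p_i]$. By Lemma~\ref{lem-names}, distinct routes are disjoint. We can therefore assign \emph{values} as follows.
\begin{itemize}
\item The node $\rec[\lambda]$ has value $r_\lambda$.
\item On the route of $i$, the $\req$ nodes have value $p_i$, and the $\hop$ nodes with first index $j$ have value $(p_i,\name_{j+1}(i))$. For each $u$ on this route, $\ans(u)$ has value $r_{p_i}$.
\item The value of $\cnt_j[\name_j(i)]$ is the number of $i'\leq i$ such that $b_j(i')=1$ and $p_{i'}$ has the same first $j$ bits as $p_i$.
\end{itemize}
The other nodes have no value. If $u$ lies on a route and is not its last node, then $u$ and its value determine the next node $u^+$ of the route. The following \emph{rules} obtain the value of a node from those of at most two \emph{premises}, subject to the stated conditions.
\begin{enumerate}[(R1)]
\item For $\lambda=0$ and for $\lambda>H$, $\rec[\lambda]$ needs no premise. Otherwise it is obtained from $\rec[\lambda-1]$ and $\ans(\req_0[\lambda-1])$.
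\item For $\lambda\leq H$, $\req_0[\lambda]$ is obtained from $\rec[\lambda]$.
\item If the last $m-j$ bits of $\lambda$ are zero, $\cnt_j[\lambda]$ is bit $j+1$ of the value of $\req_j[\lambda]$. Otherwise it is this bit plus the value of $\cnt_j[\lambda-1]$.
\item $\hop_{j,b,0}[\lambda]$ is obtained from $\req_j[\lambda]$ and $\cnt_j[\lambda]$, on condition that $b$ is bit $j+1$ of the value of $\req_j[\lambda]$. Indeed, if $\lambda=\name_j(i)$ and the count is $\gamma$, then $\rank_{j+1}(i)$ is $\gamma-1$ for $b=1$, and $\rank_j(i)-\gamma$ for $b=0$.
\item A node $u'$ is obtained from a $\hop$ node $u$, on condition that $u'=u^+$.
\item $\ans(\req_m[\lambda])$ is obtained from $\req_m[\lambda]$ and $\rec[\lambda]$. Any other node $\ans(u)$ is obtained from $u$ and a node $\ans(u')$, on condition that $u'=u^+$.
\end{enumerate}
These rules have three properties.
\begin{enumerate}[(a)]
\item The label of a premise is the label of the conclusion, possibly decremented or with one bit flipped. Given the conclusion, an instance of a rule is thus described by $O(\log n)$ bits.
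\item If the premises have values and the conditions hold, then the conclusion has a value. The conditions and this value are computable in polynomial time from $\sigma$, the instance and the values of the premises.
\item The nodes with values can be ordered so that each is obtained by a rule from earlier ones. Begin with the nodes which need no premise. Then, for $i=0,\ldots,H$, list the route of $i$, with each of its $\cnt$ nodes after the corresponding $\req$ node, then its $\ans$ nodes in reverse order, and then $\rec[i+1]$ if $i<H$. The second premise in (R3) belongs to an earlier route, and $\rec[p_i]$ has already been listed by Lemma~\ref{lem-records}(1).
\end{enumerate}

\subsection{The alternating machine}

\begin{proof}[Proof of Proposition~\ref{prop-alt}]
Pad all values to a common polynomial length. A \emph{claim} $(u,\ell,\beta)$ asserts that node $u$ has a value, and that bit $\ell$ of this value is $\beta$. The machine stores one claim at a time, with $\kappa n$ bits of the label on the main tape and the remaining $O(\log n)$ bits on the auxiliary tape. It starts from $(\rec[H],1,1)$.

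By (b), there is a polynomial-time one-tape Turing machine $D$ with the following behaviour. Given $\sigma$, a claim $(u,\ell,\beta)$, a rule instance for $u$ and strings $y_1,y_2$ standing for the values of the premises, it accepts if and only if the conditions of the rule hold and bit $\ell$ of the resulting value is $\beta$. To defend a claim, the existential player writes down a rule instance. The universal player then has two options.
\begin{itemize}
\item He selects a premise $u'$. She selects a bit $\beta'$, and play continues from the claim $(u',1,\beta')$.
\item He disputes that $D$ accepts. The players then go backwards through the computation table of $D$, as in~\cite{CKS81}. She asserts the content of one entry, initially the accepting entry of the last row. She supports it with the three adjacent entries of the previous row, which must yield it, and he selects one of them. An entry of the first row either is checked directly against the tapes, or is a bit of $y_1$ or $y_2$. In the latter case it is a claim about a premise, from which play continues.
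\end{itemize}
The strings $y_1,y_2$ are never written down. A table entry and its position take $O(\log n)$ bits, and by (a) the label of $u$ can be changed into the label of a premise in place. So the space bounds are met.

From a true claim the existential player wins by telling the truth, by induction along the order in (c). Conversely, suppose that she wins from a claim. We use induction on the number of moves which she needs. The first option shows that every premise has a value. Consider the table of $D$ for these values. Each assertion about the first row from which she goes on to win is correct, by the induction hypothesis. By induction on rows, the same holds for all her assertions. Hence $D$ accepts, and the claim is true by (b). By Lemma~\ref{lem-records}(3), the machine accepts exactly when the RAM does.
\end{proof}

\begin{cor}\label{cor-diag}
For every integer $\kappa\geq2$ there is a language $K_\kappa$ in $\ALT(\kappa n)\setminus\TIME(2^{(\kappa-1)n})$.
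\end{cor}

\begin{proof}
Encode alternating machines by their transition tables, with arbitrary padding. Let $K_\kappa$ contain a code $\sigma$ of length $n$ if the encoded machine does not accept $\sigma$, when its main tape has $(\kappa-1)n$ cells and leaving the first $n$ auxiliary cells counts as rejection. This is a finite game of size $2^{\kappa n}n^{O(1)}$, so $K_\kappa\in\TIME(2^{\kappa n})=\ALT(\kappa n)$. If $K_\kappa$ were in $\TIME(2^{(\kappa-1)n})$, it would be in $\ALT((\kappa-1)n)$. A machine witnessing this would accept a sufficiently long code of itself if and only if it did not.
\end{proof}

\section{Lower Bounds for Probabilistic Timed Automata and Timed Games}\label{sec-lower}

We reduce $K_\kappa$ to timed games in two ways. The first reduction stores the tape in the integer parts of the clocks, and the second in the order of their fractional parts. Both produce games of a form which is easily turned into a PTA.

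\subsection{From timed games to PTA}

\begin{defi}
A timed game is \emph{normal} if it is structurally non-Zeno and satisfies the following.
\begin{itemize}
\item The locations of Min have invariant $\true$. They include the initial location and two locations $\acc$ and $\rej$, of which $\acc$ is the only target. The only edge of each of these two is a self-loop with guard $z\geq1$ which resets $z$, for some clock $z$.
\item Every other location of Min has an \emph{escape edge}, with guard $\true$, to $\acc$.
\item Every location of Max has an invariant $x\leq c$ and exactly two edges. Both have guard $x=c$, reset $x$, and lead to locations of Min.
\end{itemize}
\end{defi}

Escape edges exclude deadlocks, and Min loses by using them. We leave them implicit in the constructions below. We use $\acc$ and $\rej$ also as propositions labelling these two locations.

\begin{lem}\label{lem-pta}
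From a normal game $\game$ one can construct in polynomial time a structurally non-Zeno PTA $\pta$ with uniform resets, and with the same clocks and constants, such that:
\begin{enumerate}[\rm(1)]
\item if Max wins $\game$, every adversary reaches $\acc$ with probability $1$, and $\rej$ with probability less than $1$;
\item if Min wins $\game$, some adversary reaches $\acc$ with probability $0$, and $\rej$ with probability $1$.
\end{enumerate}
The skeleton of $\pta$ depends only on that of $\game$.
\end{lem}

\begin{proof}
Merge the two edges of each location of Max into one edge which chooses between them with equal probability. Next, in every edge which does not leave $\acc$ or $\rej$, halve the probabilities and give the remaining probability $1/2$ to an outcome with the same reset set and with target $\rej$. Finally, make the edge of $\rej$ reset all clocks and lead to the initial location. Resets are uniform. Every new cycle uses the edge of $\rej$, so $\pta$ is structurally non-Zeno.

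A run is a sequence of attempts, each starting in the initial state and ending, with probability $1$, in $\acc$ or $\rej$. If Max wins $\game$, then he wins within some number $h$ of moves, because the region game is finite. Whatever the adversary does, the outcomes in an attempt follow his strategy, and so lead to $\acc$ before $\rej$, with probability at least $4^{-h}$. As $\acc$ is absorbing, (1) follows. If Min wins $\game$, the adversary which plays her winning strategy in each attempt never reaches $\acc$, which gives (2).
\end{proof}

Thus each of $\pq_{>0}(\F\acc)$, $\pq_{\geq1}(\F\acc)$ and $\pq_{<1}(\F\rej)$ holds if and only if Max wins.

\subsection{A fixed number of clocks}

An \emph{alternating counter machine} is a finite program whose instructions increment a counter, decrement a counter, branch on whether a counter is zero, branch existentially or universally to two instructions, accept or reject. Acceptance is defined as for alternating machines.

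\begin{lem}\label{lem-counters}
For every $K\in\ALT(\kappa n)$ there is an alternating counter machine with $\kappa+6$ counters such that the following holds for all $\sigma$ of sufficiently large length $n$. If the first counter initially has binary expansion $1\sigma$ and the others are $0$, then all counters stay in $[0,2^{n+1})$ on all branches, and the machine accepts if and only if $\sigma\in K$.
\end{lem}

\begin{proof}
A counter with binary expansion $1y$ represents a stack with content $y$. Pushing and popping are done by doubling and halving, with one shared scratch counter. No counter reaches $2^{n+1}$ as long as each stack holds at most $n$ bits.

A tape with $j$ blocks of $n$ cells is kept in $j+1$ stacks. The block under the head is split between two stacks, whose tops meet at the head. Each other block fills one stack, with the end nearer to the head on top. When the head leaves a block, one of the two stacks of that block is empty, and is used to split the next block. The finite program remembers the role of each stack.

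For large $n$ the auxiliary tape fits in one block. So the input, auxiliary and main tapes need $2+2+(\kappa+1)$ stacks. The zeros on the work tapes are pushed during one initial pass over the input.
\end{proof}

We need one gadget. Let $x,z$ be distinct clocks, and let $\theta\leq p$ and $Q$ be positive integers such that $p$ divides $Q$. The location $\Test(x,z,p,\theta)$ has three edges:
\begin{itemize}
\item a self-loop with guard $z=p\wedge x<Q$, which resets $z$;
\item a \emph{low exit} with guard $z=p\wedge x\geq Q\wedge x<Q+\theta$;
\item a \emph{high exit} with guard $z=p\wedge x\geq Q+\theta$.
\end{itemize}
Suppose that it is entered with $z=0$ and $x=\xi$, where $\xi<Q$ is real. Apart from escaping, there is only one possible behaviour, which leaves the location when $x=Q+(\xi\bmod p)$. So the low exit is taken if and only if $\xi\bmod p<\theta$.

\begin{thm}\label{thm-main}
Let $k\geq2$ and $\eps>0$. No RAM solves any of the following in time $M^{k-1-\eps}\cdot|\pta|^{O(1)}$:
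\begin{enumerate}[\rm(1)]
\item deciding the winner of a $k$-clock timed game;
\item any one of the three qualitative reachability problems for $k$-clock PTA with uniform resets;
\item approximating the minimal reachability probability of such a PTA with error less than $1/2$.
\end{enumerate}
This holds even for structurally non-Zeno instances with one fixed skeleton, which depends on $k$ and $\eps$.
\end{thm}

\begin{proof}
We may assume that $\eps\leq1$. Choose an integer $d\geq8/\eps$, and let $\kappa=(k-1)d-6\geq2$. Lemma~\ref{lem-counters} gives a counter machine for $K_\kappa$ with $(k-1)d$ counters, which we index by pairs $(i,j)$ with $1\leq i<k$ and $0\leq j<d$. For an input $\sigma$ of large length $n$, let
\[
B=2^{n+1},\qquad N=B^d,\qquad Q=kN .
\]
We construct a normal game with clocks $z,x_1,\ldots,x_{k-1}$. Let $u_i<N$ be the number whose digit of weight $B^j$, in base $B$, is the value of counter $(i,j)$. A configuration of the machine is encoded by a location for its instruction and by the valuation
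\[
z=0,\qquad x_i=iN+u_i\quad(1\leq i<k).
\]
Locations belong to Min unless stated otherwise. The accepting and rejecting instructions are represented by $\acc$ and $\rej$.

\smallskip\noindent\emph{Initialization.}
For $i=k-1,\ldots,1$ in turn, an edge with guard $z=Q-iN-u_i$ resets $x_i$, where $u_i$ is the initial value. Then an edge with guard $z=Q$ resets $z$. This produces the code of the initial configuration.

\smallskip\noindent\emph{Updates.}
For a vector $\delta$ of integers, a \emph{$\delta$-round} is the following path. For $i=k-1,\ldots,1$ in turn, an edge with guard $x_i=Q-\delta_i$ resets $x_i$. Then an edge with guard $z=Q$ resets $z$. Suppose that the round starts from the code of $u$, and that $0\leq u_i+\delta_i<N$ for all $i$. The guard on $x_i$ holds after exactly
\[
t_i=Q-iN-(u_i+\delta_i)\ \in\ (Q-(i+1)N,\ Q-iN]
\]
time units. Hence $0<t_{k-1}<\cdots<t_1<Q$, and the path can be traversed in exactly one way. At its end $z=0$ and $x_i=Q-t_i=iN+u_i+\delta_i$, which is the code of $u+\delta$. An increment or decrement of counter $(i,j)$ is a round with $\delta_i=\pm B^j$ and all other entries zero.

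\smallskip\noindent\emph{Branching.}
A choice between two continuations is a $0$-round with two copies of its last edge. For an existential choice, the source of these two edges belongs to Max and has invariant $z\leq Q$.

\smallskip\noindent\emph{Zero tests.}
To test counter $(i,j)$, Max first announces ``zero'' or ``non-zero'', by an existential choice. Then Min, by a universal choice, either continues with the instruction which corresponds to the announcement, or enters a copy of $\Test(x_i,z,B^{j+1},B^j)$. As $B^{j+1}$ divides $N$, the low exit is taken if and only if $u_i\bmod B^{j+1}<B^j$, that is, if and only if the counter is zero. The exit which agrees with the announcement leads to $\acc$, and the other to $\rej$.

\smallskip
Every cycle contains an edge which resets $z$ and requires $z\geq1$, so the game is normal. Apart from escaping, the only decisions made before reaching $\acc$ or $\rej$ are those between two copies of an edge. If the machine accepts, Max follows an accepting strategy and makes true announcements. The play then passes through codes of configurations until it reaches $\acc$, either directly or through a check or an escape. If the machine does not accept, Min follows a strategy which avoids acceptance. She never escapes, continues after true announcements and checks false ones. The play then never reaches $\acc$. In both cases updates are made only along genuine computations, so the counters stay in $[0,B)$, as the rounds require. Hence Max wins if and only if $\sigma\in K_\kappa$.

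The game is computed in polynomial time, its skeleton does not depend on $\sigma$, and $M\leq(k+1)N=O(2^{dn})$. Lemma~\ref{lem-pta} gives a PTA with the same properties, whose minimal probability of reaching $\acc$ is $1$ if $\sigma\in K_\kappa$ and $0$ otherwise. Since
\[
d(k-1-\eps)=\kappa+6-\eps d\leq\kappa-2,
\]
an algorithm as in the statement would place $K_\kappa$ in $\TIME(2^{(\kappa-1)n})$, contradicting Corollary~\ref{cor-diag}.
\end{proof}

Together with Theorem~\ref{thm-upper}, this determines the exponents.

\begin{cor}\label{cor-exact}
For every $k\geq1$, timed games with $k$ clocks, and each qualitative reachability problem for $k$-clock PTA with uniform resets, have exponent exactly $k-1$. For arbitrary $k$-clock PTA the exponents lie between $k-1$ and $k$.
\end{cor}

As the skeleton in Theorem~\ref{thm-main} is fixed, the lower bound remains true if the running time may depend arbitrarily on the numbers of locations and edges. The construction applies to any language in $\TIME(2^{\kappa n})$, and by padding this class contains an EXPTIME-complete language. We obtain the following strengthening of the two-clock theorem of~\cite{JLS08}.

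\begin{cor}
There is a single skeleton with two clocks for which the qualitative reachability problems are EXPTIME-complete.
\end{cor}

\subsection{A fixed largest constant}

We now turn to the factor $k!$, which counts the orders of the fractional parts of the clocks.

\begin{thm}\label{thm-fact}
Let $\eps>0$, and let the number $k$ of clocks be part of the input. No RAM solves any of the problems of Theorem~\ref{thm-main} in time $(k!)^{1-\eps}\cdot|\pta|^{O(1)}$, even for structurally non-Zeno instances whose only constants are $0$ and $1$.
\end{thm}

\begin{proof}
Assume that $\eps\leq1$, choose an integer $\kappa\geq2/\eps$, and take an alternating machine witnessing $K_\kappa\in\ALT(\kappa n)$. For an input $\sigma$ of large length $n$, let
\[
b=\lfloor\log n-2\log\log n\rfloor,\qquad B=2^b,\qquad d=\lceil\kappa n/b\rceil .
\]
We view the main tape as $d$ digits in base $B$. We construct a normal game with \emph{data clocks} $x_1,\ldots,x_d$ and \emph{marker clocks} $z_0,\ldots,z_{B-1}$. As $B\leq n/\log^2n$, the number of clocks is $k=(1+o(1))\kappa n/\log n$, and so $\log k!\leq(1+o(1))\kappa n$.

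The game begins with a path in which, for $j=1,\ldots,B-1$ in turn, an edge with guard $z_{j-1}>0\wedge z_0<1$ resets $z_j$. In this way Min selects reset times $0=\tau_0<\tau_1<\cdots<\tau_{B-1}<1$, whose exact values will not matter. The rest of a play consists of \emph{sweeps}, each with \emph{phases} $0,\ldots,B-1$. Every edge of phase $j$ has the conjunct $z_j=1$ in its guard, and the last edge of the phase resets $z_j$. Thus phase $j$ of sweep $t\geq1$ takes place at time $t+\tau_j$.

We say that $x_i$ \emph{holds} the digit $j$ before sweep $t$ if it was last $0$ at time $t-1+\tau_j$. Initially all data clocks hold $0$. In each phase, before the last edge, the data clocks are treated one after another. In a \emph{reading sweep}, $x_i$ is treated by three alternative edges, with conjuncts $x_i<1$, $x_i=1$ and $x_i>1$, of which only the second resets $x_i$. The $\tau_j$ are distinct, so $x_i$ is reset exactly in the phase given by its digit. Hence it keeps its digit, and the locations can record the digit of one designated clock. A \emph{writing sweep} is the same, except that one designated clock is reset unconditionally in a designated phase $j$, and in no other phase. That clock then holds $j$.

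The locations store the state of the machine, its head positions, its auxiliary tape, one digit and the position within a sweep. There are polynomially many of them. A step of the machine is simulated by a reading sweep for the digit under the main head, followed by a writing sweep for the new digit. The last edge of the reading sweep has two copies, one for each successor configuration. If the state is existential, their source belongs to Max and has invariant $z_{B-1}\leq1$. All other locations belong to Min, and halting states lead to $\acc$ or $\rej$.

Every cycle outside $\acc$ and $\rej$ contains the last edge of a phase, so the game is normal. After the initial path, the only decisions other than escaping are those of the machine. So Max wins if and only if $\sigma\in K_\kappa$. Finally, $(k!)^{1-\eps}\leq2^{(\kappa-2+o(1))n}$, and we conclude by Lemma~\ref{lem-pta} and Corollary~\ref{cor-diag}.
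\end{proof}

The strict guards of the initial path are essential. If all constraints are non-strict, integer clock values suffice~\cite{KNPS06}, and for $M=1$ only $3^k$ valuations are needed. For $M=1$ we have $\rho=k!\cdot8^k=(k!)^{1+o(1)}$. Theorems~\ref{thm-upper} and~\ref{thm-fact} therefore give the following.

\begin{cor}
For every $\eps>0$, timed games and the qualitative reachability problems for PTA can be solved in time $\rho^{1+\eps}\cdot|\pta|^{O(1)}$, and cannot be solved in time $\rho^{1-\eps}\cdot|\pta|^{O(1)}$.
\end{cor}

\section{Model Checking Probabilistic Timed Automata with Arbitrary Resets}\label{sec-random}

It remains to explain why Proposition~\ref{prop-reduced} requires uniform resets. Suppose that an edge resets one clock in one outcome and no clock in another. The first outcome can then inspect a valuation while the second preserves it, so that all $k$ clocks can hold data.

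\begin{thm}\label{thm-sat}
Let $k\geq2$ and $0<\eps\leq1$. Suppose that some qualitative reachability problem can be solved for all $k$-clock PTA in time $M^{k-\eps}\cdot|\pta|^{O(1)}$. Then the satisfiability of an arbitrary Boolean circuit $\Gamma$ with $n$ inputs can be decided in time $2^{(1-\eps/k)n}\cdot|\Gamma|^{O(1)}$.
\end{thm}

\begin{proof}
We may assume that $\Gamma$ consists of literals and binary AND and OR gates. Let $b=\lceil n/k\rceil$, $N=2^b$ and $Q=kN$. Index the inputs by pairs $(i,j)$ with $1\leq i\leq k$ and $0\leq j<b$. A valuation of the clocks $x_1,\ldots,x_k$ assigns to input $(i,j)$ the bit of weight $2^j$ in $\lfloor x_i\rfloor$. Let $g$ be the constraint $\bigwedge_i(i-1)N\leq x_i<iN$.

All invariants of the PTA are $\true$. The locations $\acc$ and $\rej$ are as in a normal game, and all other locations have escape edges to $\acc$. An initial path with guards $\true$ resets $x_{k-1},\ldots,x_1$ in turn, and leads to the output gate. There is a location for each gate and each literal, with the following edges, all with guard $g$.
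\begin{itemize}
\item An OR gate has an edge to each of its two arguments, with no reset.
\item An AND gate has one edge, which selects an argument at random, with no reset.
\item A literal for input $(i,j)$ has one edge with two equally likely outcomes. One returns to the output gate with no reset. The other resets a clock $z\neq x_i$ and enters a copy of $\Test(x_i,z,2^{j+1},2^j)$, which determines the value of the input. The exit which makes the literal true leads to $\rej$, and the other to $\acc$.
\end{itemize}

If $\Gamma$ is satisfiable, an adversary can use the initial delays to reach a valuation which satisfies $g$ and gives a satisfying assignment. It then lets no time pass at gates and literals, and selects true arguments at OR gates. It never reaches $\acc$.

Conversely, suppose that an adversary reaches $\acc$ with probability $0$, and hence along no finite path. Consider its finite paths which end at a gate or literal. After each of them it takes an edge at a valuation satisfying $g$, so $\sum_i\lfloor x_i\rfloor$ is bounded over these valuations. Choose a path for which this sum is maximal. No clock is reset while the path is extended through gates and literals, so every further edge on such an extension is taken under one and the same assignment. Some extension returns to the output gate. If that gate were false under the assignment, we could continue through false gates to a false literal, and through its check to $\acc$. Therefore $\Gamma$ is satisfiable.

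Thus $\pq_{>0}(\F\acc)$ holds if and only if $\Gamma$ is unsatisfiable. Every adversary reaches exactly one of $\acc$ and $\rej$ almost surely, so the same is true of $\pq_{<1}(\F\rej)$. It is also true of $\pq_{\geq1}(\F\acc)$ if we restart from $\rej$ as in Lemma~\ref{lem-pta}. Since $M=O(2^{n/k})$, the result follows.
\end{proof}

The circuits here have unrestricted size and depth, and such an algorithm for them would imply $\mathrm{NEXP}\not\subseteq\mathrm{P/poly}$~\cite{Wil13}. In the PTA of this proof, time diverges almost surely under every adversary. Unlike those of Section~\ref{sec-lower}, however, they are not structurally non-Zeno.

\section{Conclusion}

For turn-based timed games, and for qualitative reachability in PTA with uniform resets, the exponent for $k$ clocks is exactly $k-1$. The gap between one and two clocks found in~\cite{JLS08} is thus the first step of a strict hierarchy. When the number of clocks is unbounded, no deterministic algorithm improves on the region construction by a fixed power, and this needs no complexity assumption.

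Some questions remain. With arbitrary resets the exponent $k$ is established only conditionally, and for structurally non-Zeno PTA with arbitrary resets we know only that it lies between $k-1$ and $k$. For probability thresholds other than $0$ and $1$, Proposition~\ref{prop-reduced} and the lower bounds still apply, but the exact exponent depends on the cost of solving finite MDPs. Finally, our lower bounds concern deterministic algorithms. Any superpolynomial bound for randomized ones would separate BPP from EXPTIME.

\end{document}
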